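\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lhg}{\textsc{Lhg}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{\Large Optimal Spatial Gossip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In spatial gossip, each node forwards what it knows to one random node per round, and the delay between two nodes should depend only on their distance. For nodes of uniform density in $\R^D$, Kempe, Kleinberg and Demers achieved delay $O(\log^{1+\eps} d)$ at distance $d$. The counting lower bound is $\log_2 n-O(1)$, where $n=d^D$. We close this gap, including the leading constant. A policy whose call probabilities are proportional to a function of distance achieves expected delay $(1+\eps)\log_2 n+O(\log\frac1\eps)$ for all pairs of nodes. The additive term has the optimal order among memoryless policies of bounded load. On the lattice, the same policy informs every node within distance $d$ in $(1+\eps)(\log_2 n+\ln n)$ rounds, which is within a factor $1+\eps$ of uniform gossip run on those nodes alone. We also obtain logarithmic delay in doubling metrics of arbitrary density.
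\end{abstract}

\section{Introduction}\label{sec:intro}

Gossip is a basic way to spread information in a large distributed system. In each round, every node calls another node at random and passes on what it has heard. If the callee is uniformly random, the time until a given node hears a message grows with the size of the whole network, even when that node sits next to the source. If nodes call only their neighbors, the time is linear in the distance. In this paper we study the policies between these extremes, and ask two questions. How quickly can one policy deliver messages at all distances? How much of the speed of uniform gossip must be given up in exchange for locality?

\smallskip\noindent{\bf Motivation.}
New information often matters most near its origin. An alarm in a sensor network should reach nearby sensors first, and a new copy of a resource is mainly useful to nearby clients. Demers et al.~\cite{Demers} proposed biasing the calls by distance. Kempe, Kleinberg and Demers~\cite{KKD} then introduced distance-based delay as a performance measure. Random calls are attractive here because they need no leaders, routing trees or coordinated schedule.

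\smallskip\noindent{\bf Spatial Gossip Problem.}
The nodes lie in $\R^D$ with uniform density, so that $\Theta(d^D)$ nodes are within distance $d\ge1$ of any node. Each node has a fixed distribution from which it draws its callee in every round. The goal is to minimize the number of rounds a message needs to reach a given node at distance $d$.

The policies of~\cite{KKD} call a node at distance $d$ with probability proportional to $(d+1)^{-\rho D}$, where $1<\rho<2$. For $\rho$ close to $1$ their delay is $O(\log^{1+\eps}d)$. On the other hand, the number of informed nodes at most doubles per round, so most nodes within distance $d$ wait at least $\log_2 (d^D)-O(1)$ rounds. This leaves open both the order of the optimal delay and its constant.

\subsection{Our Results}
We show that the doubling bound is essentially the truth. Our policy, \emph{log-harmonic gossip} (\lhg), calls a node at distance $d$ with probability proportional to $1/(n\log^2 n)$, where $n=\max\{d^D,2^K\}$ and $K$ is a parameter. In the summary below we write $n=d^D$.

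\smallskip\noindent{\bf Delay Between Two Nodes.}
With $K=\Theta(\log\frac1\eps)$, the delay is at most
\[
(1+\eps)\log_2 n+O\Big(\log\frac1{\eps\eta}\Big)
\]
with probability $1-\eta$ (Theorem~\ref{thm:main}). The hidden constant depends only on the dimension and the density bounds. The result also holds in infinite metrics of bounded growth, where $n$ is the number of nodes within distance $d$ of the source.

\smallskip\noindent{\bf Optimality.}
Consider any memoryless policy in which each node receives $O(1)$ calls per round in expectation. If its expected delay is at most $(1+\eps)\log_2 n+a$ for all pairs, then $a=\Omega(\log\frac1\eps)$ as $\eps\to0$ (Theorem~\ref{thm:lower}). So our trade-off is tight, and the factor $1+\eps$ cannot be removed.

\smallskip\noindent{\bf Informing a Whole Neighborhood.}
On $\Z^D$, with probability $1-o(1)$, \lhg informs all nodes within distance $d$ in $(1+\eps)(\log_2n+\ln n)$ rounds (Theorem~\ref{thm:ball}). Uniform gossip on an isolated set of $n$ nodes takes $\log_2 n+\ln n+O(1)$ rounds~\cite{FG,Pittel}. A single policy therefore nearly matches this time for every source and every large radius.

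\smallskip\noindent{\bf Beyond Uniform Density.}
For every finite doubling metric, we give a memoryless policy whose delay from $u$ to $v$ is logarithmic in the number of nodes within distance $d(u,v)$ of $u$ or $v$ (Theorem~\ref{thm:doubling}). Here we do not determine the constant.

\subsection{Algorithmic Intuition and Technical Contributions}
Say that a call has \emph{size} $x$ if about $x$ nodes are as close to the caller as the callee is. In each round a message both stays where it is and follows a call, so in $t$ rounds it follows $2^t$ paths. We want these paths to end at mostly distinct nodes, and yet to remain among roughly the $2^t$ nodes nearest to the source.

The two requirements pull in opposite directions. Paths that make no call of size above $2^\ell$ for many more than $\ell$ rounds run out of room and collide. Paths that make a call of size far above $2^t$ leave the region of interest. Under \lhg, a call has size above $2^k$ with probability $\Theta(K/k)$. Thus a window of $\ell$ rounds lacks a call of size above $2^{8\ell}$ with probability only $e^{-\Omega(K)}$, \emph{whatever the value of $\ell$}. Meanwhile a path avoids all oversized calls with probability $(1-O(K/t))^t=e^{-O(K)}$. The first effect costs a fraction $e^{-\Omega(K)}$ of the growth rate, and the second costs $O(K)$ rounds in total. This is the trade-off in our theorem.

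We make this precise by counting only the paths that contain a large call in every dyadic window of time. The Harris inequality shows that there are many such paths, and a second moment computation shows that they rarely collide. This gives nearly perfect growth in expectation, which by itself implies such growth only with small probability.

To amplify that probability, we first send the message to many well separated seeds, and let them grow independently. For this step we need a coarse $O(K+\log n)$ bound with an exponential tail and with constants independent of $K$. We obtain it from a recursion on moment generating functions. The recursion waits for only half of the targets at each scale, so it needs no union bound over subproblems.

\subsection{Related Work}
\noindent{\bf Spatial Gossip.}
The closest work is~\cite{KKD}, whose model we use. Its analysis joins a set of nodes near the source to a set near the target by one long call, and recurses on both sides. Biskup~\cite{Biskup} uses a similar hierarchy for long-range percolation. Our coarse bound follows this scheme. Weights proportional to $d^{-D}$ are familiar from Kleinberg's small-world model~\cite{Kleinberg}. Versions with a logarithmic correction appear in the work of Chaintreau, Fraigniaud and Lebhar~\cite{CFL}, who also suggest spatial gossip as an application.

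\smallskip\noindent{\bf Long-range Percolation.}
Trapman~\cite{Trapman} proved exponential growth of balls in long-range percolation on $\Z^D$ for a class of weights that includes $d^{-D}\log^{-2}d$. Chatterjee and Dey~\cite{CD} studied the corresponding continuous-time infection process on $\Z^D$. They showed that its passage times lie between $c\log d$ and $C\log d$ with probability tending to one, for constants depending on the weights. Thus logarithmic \emph{order} was already known for a close relative of our process on the lattice. These theorems do not give the leading constant or the trade-off, which are our main contributions.

\smallskip\noindent{\bf Other Tools.}
Splitting a pair of paths at their meeting times is a standard second moment technique in oriented percolation; see Cox and Durrett~\cite{CoxDurrett}. For arbitrary densities we use the locality-sensitive orderings of Chan, Har-Peled and Jones~\cite{CHJ}, in the form given for doubling metrics by Filtser and Le~\cite{FL}.

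\section{The Spatial Gossip Problem}\label{sec:model}
Since we want bounds that do not depend on the size of the network, we take the node set $V$ to be countably infinite, except in Section~\ref{sec:doubling}. We describe the geometry by a symmetric \emph{size} function $s:V\times V\to[1,\infty)$ with $s(u,u)=1$. Write $B(u,x)=\{v:s(u,v)\le x\}$. We assume that, for some constant $\Lambda\ge2$,
\begin{align}
&x/\Lambda\le |B(u,x)|\le\Lambda x &&\text{for all $u$ and all $x\ge1$},\label{eq:count}\\
&s(u,w)\le\Lambda\max\{s(u,v),s(v,w)\} &&\text{for all $u,v,w$}.\label{eq:tri}
\end{align}
For nodes of uniform density in $\R^D$, these hold with $s(u,v)=\max\{1,\|u-v\|\}^D$. Appendix~\ref{app:growth} verifies them for metrics of bounded growth. By repeated halving, \eqref{eq:tri} implies that for $j\ge1$,
\begin{equation}\label{eq:chain}
s(z_0,z_j)\le(2j)^{\log\Lambda}\max_{1\le i\le j}s(z_{i-1},z_i).
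\end{equation}
Throughout, $\log$ is to base $2$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\Lambda$ and may change from line to line.

\smallskip\noindent{\bf Gossip policy.}
A \emph{memoryless policy} is a nonnegative matrix $p$ with $p(u,u)=0$ and $\sum_vp(u,v)\le1$. In each round, $u$ calls $v$ with probability $p(u,v)$, and is idle with the remaining probability. Choices are independent across nodes and rounds. Information travels only from caller to callee. The \emph{size} of a call from $u$ to $v$ is $s(u,v)$, and the \emph{load} of the policy is $\sup_v\sum_up(u,v)$. By independence of the callers, in any one round
\begin{equation}\label{eq:bridge}
\Pr[\text{no node of $S$ calls a node of $S'$}]\le\exp\Big(-\sum_{z\in S,\,z'\in S'}p(z,z')\Big).
\end{equation}

\smallskip\noindent{\bf Paths and delay.}
Given $t$ consecutive rounds, a path $(z_0,\dots,z_t)$ is \emph{open} if for each $i$, either $z_i=z_{i-1}$, or $z_{i-1}$ calls $z_i$ in the $i$th of these rounds. We then say that $z_0$ \emph{reaches} $z_t$. The \emph{delay} $T(u,v)$ is the least $t\ge0$ such that $u$ reaches $v$ in rounds $1,\dots,t$. For sets, let $T(A,A')=\min_{u\in A,v\in A'}T(u,v)$.

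We also explore \emph{backward}, by fixing a last round and revealing the rounds in reverse order. For this purpose we index rounds by all integers. The least $t$ such that $A$ reaches $A'$ in the last $t$ rounds has the same distribution as $T(A,A')$.

\smallskip\noindent{\bf Design goal.}
In $t$ rounds a node reaches at most $2^t$ nodes. Within $\log n-j$ rounds it therefore reaches at most a fraction $\Lambda2^{-j}$ of $B(u,n)$. Our goal is a policy for which $T(u,v)$ is close to $\log s(u,v)$ for all pairs.

\smallskip\noindent{\bf Roadmap.}
Section~\ref{sec:lhg} defines \lhg and bounds its delay, and Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:ball} bounds the time to inform a whole neighborhood. Section~\ref{sec:doubling} treats arbitrary densities.

\section{The \lhg Policy for the Uniform Density Case}\label{sec:lhg}

\subsection{The Policy and its Guarantee}
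Let $K$ be an integer, which we always assume to exceed a sufficiently large constant depending only on $\Lambda$. Write $\hat s(u,v)=\max\{s(u,v),2^K\}$. The policy is as follows.
\begin{itemize}
\item Weights: each pair $u\neq v$ has weight $f(u,v)=1/\big(\hat s(u,v)\log^2\hat s(u,v)\big)$.
\item Calls: in each round, $u$ calls $v\ne u$ with probability $p(u,v)=f(u,v)/Z_u$, where $Z_u=\sum_{w\ne u}f(u,w)$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there is $K=O(\log\frac1\eps)$ such that, under \lhg, for all $u,v\in V$ and $\eta\in(0,1/2]$,
\[
\Pr\Big[T(u,v)>(1+\eps)\log s(u,v)+C\log\frac1{\eps\eta}\Big]\le\eta.
\]
In particular, $\E[T(u,v)]\le(1+\eps)\log s(u,v)+C\log\frac1\eps$.
\end{theorem}

We start with the basic estimates. Let $g=\log(2\Lambda^2)$, and let $Q=(\mathrm{Id}+p)/2$ be the transition matrix of the \emph{lazy walk}.

\begin{lemma}\label{lem:basic}
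The \lhg policy has the following properties.
\begin{enumerate}
\item[(a)] For $u\ne v$ and $\hat s=\hat s(u,v)$, we have $\dfrac1{\hat s\log^2\hat s}\le p(u,v)\le\dfrac{C}{K\hat s}\le\dfrac1{\hat s}$.
\item[(b)] Let $a\ge K$ and $b\ge a+g$. A call from any node has size in $(2^a,2^b]$ with probability at least $cK(b-a)/b^2$. It has size above $2^a$ with probability at most $CK/a$.
\item[(c)] We have $p(v,u)\ge c\,p(u,v)$, so the load is at most $C$. Moreover, $\sum_uQ^j(u,v)\le C$ for all $v$ and all $j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\ge K$. By~\eqref{eq:count}, the annulus $B(u,2^{k+g})\setminus B(u,2^k)$ has between $\Lambda2^k$ and $2\Lambda^32^k$ nodes. Its total weight is thus between $c/k^2$ and $C/k^2$. The weight of $B(u,2^K)\setminus\{u\}$ is at most $\Lambda/K^2$. Summing over $k=K,K+g,\dots$ gives $c/K\le Z_u\le C/K$, and (a) follows for large $K$.

The range $(2^a,2^b]$ contains at least $(b-a)/(2g)$ disjoint annuli, each of weight at least $c/b^2$. The annuli beyond $2^a$ have total weight at most $C/a$. This proves (b).

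Finally, $Z_up(u,v)=Z_vp(v,u)$, and hence $Z_uQ^j(u,v)=Z_vQ^j(v,u)$. Since $Z_v/Z_u\le C$, this proves (c).
\end{proof}

\subsection{A Coarse Bound}\label{sec:coarse}
We first prove a logarithmic bound without regard to the constant. We prove it for small groups of nodes, since a larger group gives a better tail. Theorem~\ref{thm:main} uses only groups of one node, and larger groups are needed in Section~\ref{sec:ball}.

Let $L=2^{9K/8}$, and say that a call is \emph{short} if its size is at most $L$. By Lemma~\ref{lem:basic}(b), every call is short with probability at least some constant $c_1>0$. Fix an integer $m$ with $1\le m\le2^{K/20}$.

\begin{define}
A \emph{group with center $u$} is a set of $m$ nodes of $B(u,L)$. Let $\Psi(x)$ be the supremum of $\E[e^{\lambda mT(A,A')}]$ over groups $A,A'$ whose centers $u,u'$ satisfy $s(u,u')\le x$.
\end{define}

Here $\lambda\in(0,1/2]$ is a constant depending only on $\Lambda$, which we fix in the proof of Lemma~\ref{lem:base}. If $G\ge1$ is a geometric variable whose trials fail with probability at most $e^{-2\lambda m}$, then
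\begin{equation}\label{eq:geom}
\E[e^{\lambda mG}]\le\frac{e^{\lambda m}(1-e^{-2\lambda m})}{1-e^{-\lambda m}}\le2e^{\lambda m}.
\end{equation}
The next lemma combines a forward and a backward exploration. It holds for any memoryless policy.

\begin{lemma}\label{lem:meet}
Suppose a forward exploration from $A$ ends at a stopping time $M$, with a set $S$ of nodes reached from $A$ in the rounds revealed. Suppose a backward exploration from $A'$ ends at a stopping time $M'$, with a set $S'$ of nodes that reach $A'$ in the rounds revealed. If always $|S||S'|\,p(z,z')\ge m$ for all distinct $z\in S$ and $z'\in S'$, and $S,S'$ are nonempty, then
\[
\E[e^{\lambda mT(A,A')}]\le2e^{\lambda m}\,\E[e^{\lambda mM}]\,\E[e^{\lambda mM'}].
\]
\end{lemma}
\begin{proof}
Fix $t$. Explore forward from round $1$ and backward from round $t$. For $i+j\le t$, the events $\{M=i\}$ and $\{M'=j\}$ depend on disjoint sets of rounds, and are independent of the $t-i-j$ rounds in between. Condition on both explorations, with $M=i$ and $M'=j$. If $S$ and $S'$ intersect, then $T(A,A')\le t$. Otherwise, by~\eqref{eq:bridge}, each round in between has a call from $S$ to $S'$ with probability at least $1-e^{-m}$. Hence
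\[
\Pr[T(A,A')\le t]\ge\sum_{i+j\le t}\Pr[M=i]\Pr[M'=j]\Pr[G\le t-i-j],
\]
where $G$ is geometric with failure probability $e^{-m}$. So $T(A,A')$ is stochastically dominated by a sum of independent copies of $M$, $M'$ and $G$. Now apply~\eqref{eq:geom}.
\end{proof}

\begin{lemma}\label{lem:base}
$\Psi(L)\le e^{CKm}$.
\end{lemma}
\begin{proof}
Explore forward, starting with $S=A$. In each round, let $X$ be the set of nodes outside $S$ that receive a short call from $S$. Suppose $|S|<2^K$, and reveal the calls of $S$ one at a time. By Lemma~\ref{lem:basic}(a), a call lands in any given set of at most $2^{K+1}$ nodes with probability at most $2C/K\le c_1/2$. So each call adds a new node to $X$ with conditional probability at least $c_1/2$.

Similarly, explore backward starting with $S=A'$, and let $X$ be the set of nodes outside $S$ that make a short call into $S$. Now $|X|$ is a sum of independent indicators. By Lemma~\ref{lem:basic}(c) and the preceding estimate, its mean is at least $c|S|$ while $|S|<2^K$.

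In both cases $|X|$ dominates a sum of independent indicators with mean at least $c_2|S|$, for a constant $c_2\le1$. Call the round \emph{successful} if $|X|\ge c_2|S|/2$. By the Chernoff bound, a round is unsuccessful with probability at most $e^{-c_2|S|/8}\le e^{-2\lambda m}$, where we set $\lambda=c_2/16$. We add $X$ to $S$ only in successful rounds, and stop once $|S|\ge2^K$. This takes at most $CK$ successful rounds. By~\eqref{eq:geom}, each stopping time $M$ satisfies $\E[e^{\lambda mM}]\le(2e^{\lambda m})^{CK}$.

A node of the final forward set is joined to a node of the final backward set by a chain of at most $CK$ links, each of size at most $L$. By~\eqref{eq:chain} and Lemma~\ref{lem:basic}(a), if the two nodes are distinct then the first calls the second with probability at least $1/(K^CL)$. Since $2^{2K}/(K^CL)\ge2^{K/20}\ge m$ for large $K$, Lemma~\ref{lem:meet} applies and gives the claim.
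\end{proof}

To pass to larger sizes, we wait until half of the groups in a ball have been reached.

\begin{lemma}\label{lem:half}
Let $A$ be a group with center $u$, and let $x\ge L$. Let $M$ be the first time at which $A$ has reached at least $x/(2\Lambda^4m)$ nodes of $B(u,\Lambda x)$. Then $\E[e^{\lambda mM}]\le2\Psi(x)$. The same holds backward, for the nodes that reach $A$.
\end{lemma}
\begin{proof}
Take a maximal set of nodes $w_1,\dots,w_N\in B(u,x)$ with pairwise sizes above $\Lambda^2m$. By~\eqref{eq:count}, $N\ge x/(\Lambda^4m)$. The balls $B(w_i,\Lambda m)$ are disjoint by~\eqref{eq:tri}. They lie in $B(u,\Lambda x)$, and each contains a group $A_i$ with center $w_i$.

Before time $M$, fewer than $N/2$ of these groups have been reached. So at least $N/2$ of them satisfy $T(A,A_i)\ge M$, and
\[
e^{\lambda mM}\le\frac2N\sum_{i=1}^Ne^{\lambda mT(A,A_i)}.
\]
Take expectations. The backward case is identical.
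\end{proof}

\begin{lemma}\label{lem:coarse}
For all $x\ge L$, we have $\Psi(x)\le x^{Cm}$.
\end{lemma}
\begin{proof}
Let $L\le x\le y\le x^2$, and consider two groups whose centers are at size at most $y$. Apply Lemma~\ref{lem:half} forward from the first and backward from the second. By~\eqref{eq:tri}, any two nodes of the resulting sets are at size at most $\Lambda^3y$. Lemma~\ref{lem:meet} then gives
\begin{equation}\label{eq:rec}
\Psi(y)\le8e^{\lambda m}\Psi(x)^2
\quad\text{provided that}\quad
\Big(\frac{x}{2\Lambda^4m}\Big)^2\frac1{\Lambda^3y\log^2(\Lambda^3y)}\ge m.
\end{equation}
For $x=2^k$, the condition holds if $\log y\le2k-h(k)$, where $h(k)=3\log m+2\log k+C$.

Set $k_0=\log L$ and $k_{j+1}=2k_j-h(k_j)$. By induction, $k_j\le2^jk_0$ and
\[
\frac{k_j}{2^j}\ge k_0-\sum_{i\ge0}\frac{h(2^ik_0)}{2^{i+1}}=k_0-h(k_0)-2\ge\frac{k_0}2,
\]
since $3\log m\le3K/20$ and $K$ is large. In particular $k_{j+1}\ge k_j$, so \eqref{eq:rec} applies at every step. It says that $\ln(8e^{\lambda m}\Psi(2^{k_j}))$ at most doubles when $j$ increases by one. By Lemma~\ref{lem:base}, this quantity is at most $2^jCKm$. The least $j$ with $k_j\ge\log x$ has $2^j\le4(\log x)/k_0$, which proves the lemma.
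\end{proof}

Markov's inequality and the last two lemmas give the form that we use.

\begin{corollary}\label{cor:coarse}
Let $A$ be a group with center $u$, let $x\ge L$ and let $\tau\ge0$. With probability at least $1-e^{-\lambda m\tau}$, within $C\log x+\tau$ rounds $A$ reaches at least $x/(2\Lambda^4m)$ nodes of $B(u,\Lambda x)$. The same holds backward.
\end{corollary}

\subsection{Bounding the Expected Growth}
We now come to the main step. Let $\delta=2^{-c_0K}$, where $c_0\in(0,1/4]$ is a sufficiently small constant. For all $t\ge1$,
\begin{equation}\label{eq:logt}
\log t=\log(\delta t)+c_0K\le\delta t+K.
\end{equation}
Fix an integer $t\ge1$ and put $r=t+K+\log t$. A call, or a step of a path, is \emph{allowed} if its size is at most $2^{r+g}$.

\begin{lemma}\label{lem:growth}
Let $N$ be the number of nodes that a node $u$ reaches in $t$ rounds using only allowed calls. Then $\E[N]\ge2^{t-C(\delta t+K)}$.
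\end{lemma}

We prove the lemma by counting the following paths.

\begin{define}
A \emph{block} is a set $\{i\ell+1,\dots,(i+1)\ell\}\subseteq\{1,\dots,t\}$, where $i\ge0$ is an integer and $\ell\ge K/8$ is a power of two. A path $(z_0,\dots,z_t)$ with $z_0=u$ is \emph{good} if all its steps are allowed, and every block, of length $\ell$ say, contains an index $j$ with $s(z_{j-1},z_j)>2^{\min\{8\ell,r\}}$.
\end{define}

Let $Y_v$ be the number of good open paths that end at $v$, and let $Y=\sum_vY_v$. Put $W=\mathrm{Id}+p=2Q$. A path is open with probability $\prod_iW(z_{i-1},z_i)$, which we call its \emph{weight}.

\begin{lemma}\label{lem:first}
$\E[Y]\ge2^{t-C(\delta t+K)}$.
\end{lemma}
\begin{proof}
Since $W=2Q$, the mean $\E[Y]$ is $2^t$ times the probability that the lazy walk from $u$ is good. Lemma~\ref{lem:basic}(b) gives the following bounds for a step from any node. The step is not allowed with probability at most $q_*=\min\{1/2,CK/r\}$. For a block length $\ell$, the step is allowed and has size above $2^{\min\{8\ell,r\}}$ with probability at least
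\[
q_\ell=\begin{cases}cK/\ell&\text{if }16\ell\le r,\\ c/r^2&\text{if }16\ell>r.\end{cases}
\]
Here we used the ranges $(2^{8\ell},2^{16\ell}]$ and $(2^r,2^{r+g}]$ respectively.

At each node, list the allowed steps in order of decreasing size, followed by the other steps. Generate step $i$ from this list by inverse transform sampling from a uniform variable $U_i\in[0,1]$, with the $U_i$ independent. The walk is good whenever all the following events occur:
\begin{itemize}
\item $U_i<1-q_*$, for each $i\le t$;
\item $\min_{i\in J}U_i<q_{|J|}$, for each block $J$.
\end{itemize}
These events are all decreasing in $(U_1,\dots,U_t)$. By the Harris inequality~\cite{Harris}, the probability that they all occur is at least the product of their probabilities.

The events of the first kind contribute $(1-q_*)^t\ge e^{-2q_*t}\ge e^{-CK}$, because $r\ge t$. There are at most $t$ blocks with $16\ell\le r$. The event of each fails with probability at most $(1-q_\ell)^\ell\le e^{-cK}\le\delta$, by the choice of $c_0$. The remaining blocks have length above $t/16$, so there are at most $32$ of them. The event of each has probability at least $c/r^2$. The product is therefore at least $e^{-CK}(1-\delta)^t(c/r^2)^{32}$, and \eqref{eq:logt} finishes the proof.
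\end{proof}

\begin{lemma}\label{lem:second}
$\E[\sum_vY_v^2]\le2^t(1+\delta)^t$.
\end{lemma}
\begin{proof}
The left side sums, over ordered pairs of good paths with a common endpoint, the probability that both are open. Cut such a pair at every time at which the two paths are at the same node. The probability factors over the resulting \emph{segments}, since they use different rounds. We bound the total contribution of the segments of length $\ell$ with a given starting node and starting time.

In a segment of length $1$, both paths make the same step. The total is $e_1=2$, the row sum of $W$.

In a segment of length $\ell\ge2$, the two paths make different steps in every round. Two different steps are either independent or cannot both be open, the latter when they require two different calls from one node. So the segment is open with probability at most the product of the weights of its two paths.

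We claim that one of these two paths makes a call whose probability is at most
\[
\theta_\ell=\begin{cases}2^{-K}&\text{if }\ell<K/2,\\4^{-\ell}+2^{-r}&\text{if }\ell\ge K/2.\end{cases}
\]
At least one of the paths makes a call, so Lemma~\ref{lem:basic}(a) settles the case $\ell<K/2$. If $\ell\ge K/2$, the rounds of the segment contain a block whose length is the power of two in $(\ell/4,\ell/2]$. By goodness, each path then makes a call of size above $2^{\min\{2\ell,r\}}$, and Lemma~\ref{lem:basic}(a) applies again.

For any node $v$ and index $i\le\ell$, the probability that an $\ell$-step lazy walk makes such a call at step $i$ and ends at $v$ is at most
\[
\theta_\ell\sum_zQ^{\ell-i}(z,v)\le C\theta_\ell,
\]
by Lemma~\ref{lem:basic}(c). Hence the paths that contain such a call and end at $v$ have total weight at most $C\ell\,2^\ell\theta_\ell$. The other path of the segment determines $v$, and its choices have total weight at most $2^\ell$. So the segments of length $\ell$ contribute at most $e_\ell=C\ell\,4^\ell\theta_\ell$. For large $K$,
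\begin{align*}
\sum_{\ell=2}^te_\ell2^{-\ell}
&\le C\Big(2^{-K}\sum_{\ell<K/2}\ell2^\ell+\sum_{\ell\ge K/2}\ell2^{-\ell}+2^{-r}\sum_{\ell\le t}\ell2^\ell\Big)\\
&\le CK2^{-K/2}\le\delta,
\end{align*}
where we used $2^r=t\,2^{t+K}$.

Summing over the segments, starting with the last, shows that $\E[\sum_vY_v^2]\le P_t$, where $P_0=1$ and $P_j=\sum_{\ell=1}^je_\ell P_{j-\ell}$. Since $\sum_{\ell=1}^te_\ell2^{-\ell}\le1+\delta$, induction gives $P_j\le2^j(1+\delta)^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
At most $N$ of the variables $Y_v$ are nonzero, so $Y\le(N\sum_vY_v^2)^{1/2}$. By the Cauchy--Schwarz inequality, $\E[Y]^2\le\E[N]\,\E[\sum_vY_v^2]$. Now apply Lemmas~\ref{lem:first} and~\ref{lem:second}.
\end{proof}

\subsection{Amplifying the Success Probability}
For an integer $t\ge1$ and $\eta\in(0,1/2]$, write
\[
\Delta=\delta t+K+\log(1/\eta).
\]
By~\eqref{eq:logt} we have $t\le2^\Delta$, so factors polynomial in $t$ and $\Delta$ are at most $2^{C\Delta}$.

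\begin{lemma}\label{lem:forward}
With probability at least $1-\eta$, within $t+C\Delta$ rounds a node $u$ reaches at least $2^{t-C\Delta}$ nodes of $B(u,2^{t+C\Delta})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, there is $\pi=2^{-C(\delta t+K)}$ such that $\E[N]\ge2\pi2^t$ for every starting node. As $N\le2^t$, it follows that $\Pr[N\ge\pi2^t]\ge\pi$. By~\eqref{eq:chain}, a path of $t$ allowed steps from a node $w$ stays in $B(w,R)$, where $R=(2t)^{\log\Lambda}2^{r+g}\le2^{t+C\Delta}$. Set
\[
J=\lceil\pi^{-1}\ln(3/\eta)\rceil\le2^{C\Delta},\qquad x=2^{C_1\Delta},\qquad y=\Lambda^3xR.
\]
The constant $C_1$ is large enough that $x\ge\max\{L,2J\}$, and we impose one more condition on it below. We use three phases.

\smallskip\noindent{\bf Phase 1: finding callers.}
By Corollary~\ref{cor:coarse} with $m=1$, after $O(\Delta)$ rounds $u$ has reached at least $x/(2\Lambda^4)$ nodes of $B(u,\Lambda x)$, except with probability $\eta/3$.

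\smallskip\noindent{\bf Phase 2: finding seeds.}
In the next round, reveal the calls of these nodes one at a time, until there are $J$ seeds. A callee becomes a \emph{seed} if it lies in $B(u,y)$ and outside $B(w,\Lambda R)$ for every earlier seed $w$. The excluded balls contain at most $J\Lambda^2R\le y/(2\Lambda)$ nodes. So at least $y/(4\Lambda)$ nodes other than the caller are eligible, and each is at size at most $\Lambda y$ from the caller. By Lemma~\ref{lem:basic}(a), each call creates a seed with conditional probability at least $c/\log^2y$.

The corresponding binomial variable has mean at least $cx/\log^2y$. We have $\log y\le C_12^{C\Delta}$, with $C$ independent of $C_1$. So this mean is at least $8J$ if $C_1$ is large enough. By the Chernoff bound, we obtain $J$ seeds except with probability $e^{-J}\le\eta/3$.

\smallskip\noindent{\bf Phase 3: growth.}
Run $t$ more rounds. Whether a seed $w$ reaches $\pi2^t$ nodes by allowed calls depends only on the calls made by nodes of $B(w,R)$. By~\eqref{eq:tri}, these balls are disjoint for different seeds, so the events are independent. All of them fail with probability at most $(1-\pi)^J\le\eta/3$. The nodes so reached from a successful seed lie in $B(u,\Lambda y)$, which proves the lemma.
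\end{proof}

One further round connects this large set to any sufficiently large set near the target.

\begin{lemma}\label{lem:last}
There is a constant $C_*\ge2$ with the following property, for $x=2^{C_*\Delta}$. Let $S$ be a set as in Lemma~\ref{lem:forward}, and let $S'$ be a set of at least $x/(2\Lambda^4m)$ nodes of $B(u,\Lambda^22^t)$ that is disjoint from $S$. In a given round, some node of $S$ calls a node of $S'$ with probability at least $1-\exp(-2^\Delta)$.
\end{lemma}
\begin{proof}
All pairs in $S\times S'$ have size at most $2^{t+C\Delta}$, and hence call probability at least $2^{-t-C\Delta}$. Since $m\le2^\Delta$, the sum in~\eqref{eq:bridge} is at least $x2^{-C\Delta}$, with $C$ independent of $C_*$. Take $C_*=C+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $m=1$ and $t=\max\{1,\lceil\log s(u,v)\rceil\}$. We show that
\begin{equation}\label{eq:goal}
\Pr[T(u,v)>t+C\Delta]\le3\eta.
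\end{equation}
If $t<C_*\Delta$, this follows from Lemma~\ref{lem:coarse} and Markov's inequality. So assume that $x=2^{C_*\Delta}\le2^t$.

Divide time into three consecutive intervals of fixed lengths. The first has $t+O(\Delta)$ rounds. Except with probability $\eta$, during it $u$ reaches a set $S$ as in Lemma~\ref{lem:forward}. The second is a single round. The third has $O(\Delta)$ rounds. By Corollary~\ref{cor:coarse}, except with probability $\eta$, a set $S'$ of at least $x/(2\Lambda^4)$ nodes of $B(v,\Lambda x)\subseteq B(u,\Lambda^22^t)$ reaches $v$ during it.

If $S$ and $S'$ intersect, then $u$ reaches $v$. Otherwise, the middle round is independent of both sets, and by Lemma~\ref{lem:last} it connects them except with probability $\exp(-2^\Delta)\le\eta$. This proves~\eqref{eq:goal}.

Finally, $t+C\Delta\le(1+C\delta)\log s(u,v)+C(K+\log\frac1\eta)$. Choose $K=O(\log\frac1\eps)$ so that $C\delta\le\eps$, and replace $\eta$ by $\eta/3$. Integrating the tail bound gives the bound on the mean.\qed

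\section{Optimality Results and Lower Bounds}\label{sec:lower}
We saw in Section~\ref{sec:model} that the coefficient of $\log s(u,v)$ cannot be below $1$. We now show that the additive term in Theorem~\ref{thm:main} is also necessary. The bound applies even if each node uses its own distribution, unrelated to distance. Recall that the load of \lhg is bounded independently of $K$.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1/2]$. Suppose that a memoryless policy of load at most $I$ satisfies $\E[T(u,v)]\le(1+\eps)\log s(u,v)+a$ for all $u,v$. Then $a\ge c\log\frac1\eps-C$, where $c,C>0$ depend only on $\Lambda$ and $I$. In particular, no memoryless policy of bounded load has expected delay $\log s(u,v)+O(1)$ for all pairs.
\end{theorem}
\begin{proof}
We show that fast delivery to nearby nodes forces repeated calls, and that repeated calls lower the growth rate.

By~\eqref{eq:count}, every $u$ has a node $v\ne u$ with $s(u,v)\le2\Lambda$. Let $t=\lceil4\log(2\Lambda)+2a\rceil$. Markov's inequality gives $\Pr[T(u,v)\le t]\ge1/2$. An open path from $u$ to $v$ first leaves $u$ in some round $i$. The columns of $W=\mathrm{Id}+p$ sum to at most $1+I$, so
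\[
\frac12\le\sum_{i=1}^t\sum_wp(u,w)\,W^{t-i}(w,v)\le t(1+I)^t\max_wp(u,w).
\]
Thus every node has a callee of probability at least $\theta=1/(2t(1+I)^t)$.

In two rounds a node reaches at most four nodes, and at most three if it calls the same node twice. So it reaches at most $4-\theta^2$ nodes in expectation. Since rounds are independent, it reaches at most $(4-\theta^2)^j$ nodes in expectation in $2j$ rounds.

On the other hand, take $j=\lceil((1+\eps)k+a)/2\rceil$. By Markov's inequality, $u$ reaches each node of $B(u,2^k)$ within $2j$ rounds with probability at least $1/(2j+1)$. Hence $(4-\theta^2)^j\ge2^k/(\Lambda(2j+1))$. Letting $k\to\infty$, we get
\[
4-\theta^2\ge4^{1/(1+\eps)}\ge4(1-\eps\ln4),
\]
so $\theta^2\le6\eps$. This means $2t(1+I)^t\ge(6\eps)^{-1/2}$, and the bound on $a$ follows.
\end{proof}

\section{Informing a Whole Neighborhood}\label{sec:ball}
Theorem~\ref{thm:main} and a union bound show that $u$ reaches all of $B(u,n)$ in $O(\log n)$ rounds with high probability. We now sharpen the constant when $Z_u$ is the same for all nodes, as it is on $\Z^D$. In this case $p$ is symmetric.

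\begin{theorem}\label{thm:ball}
Suppose that $Z_u$ does not depend on $u$. Fix $\eps\in(0,1/2]$ and $K\ge C\log\frac1\eps$. Under \lhg, with probability $1-o(1)$ as $n\to\infty$, a node $u$ reaches every node of $B(u,n)$ within $(1+\eps)(\log n+\ln n)$ rounds.
\end{theorem}

The last nodes to be informed are those that receive almost no calls for about $\ln n$ rounds. Once a backward exploration has found a whole group, the rest of it is unlikely to be slow.

\begin{proof}
Let $m=\lfloor2^{K/20}\rfloor$, $t=\lceil\log n\rceil$ and $\eta=n^{-\delta}$. For large $n$ we have $\delta\log n\le\Delta\le3\delta\log n$. Since $K$ is large, $x=2^{C_*\Delta}\le n$. By Lemma~\ref{lem:forward}, with probability $1-o(1)$, node $u$ reaches a set $S$ as in that lemma during the first $t+O(\Delta)$ rounds. Condition on these rounds, and reserve the next round.

After the reserved round we allot three intervals of fixed lengths, and explore them backward from a node $v\in B(u,n)$. Stage~1 uses the last interval. In the first two stages we use the following union bound. Suppose that, until $j$ rounds have been productive, each round is unproductive with conditional probability at most $e^{-\beta}$. Then
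\begin{equation}\label{eq:productive}
\Pr[\text{fewer than $j$ of $\sigma$ rounds are productive}]\le j\sigma^je^{-\beta(\sigma-j)}.
\end{equation}

\smallskip\noindent{\bf Stage 1: finding callers of $v$.}
A round is productive if $v$ is called by a node of $B(v,n)$ that has not yet been recorded, and we then record one such node. We stop at $m$ recorded nodes. By symmetry of $p$, Lemma~\ref{lem:basic} and~\eqref{eq:bridge}, we may take
\[
\beta=1-\frac{CK}{\log n}-m2^{-K}\ge1-\frac\eps4
\]
for large $n$. Since $(1-\eps/4)(1+\eps/2)>1$, \eqref{eq:productive} shows that $\lceil(1+\eps/2)\ln n\rceil$ rounds yield $m$ distinct callers $w_1,\dots,w_m$, except with probability $o(1/n)$.

\smallskip\noindent{\bf Stage 2: finding a group.}
Now a round is productive if some $w_i$ receives a short call from a node not yet recorded for $w_i$, and we record one such call. We stop when some $w_i$ has $m$ recorded callers, which takes at most $m^2$ productive rounds. Until then, the calls that would make a round productive have total probability at least $m(c_1-m2^{-K})\ge c_1m/2$. So we may take $\beta=c_1m/2$. By~\eqref{eq:productive}, $\lceil4\ln n/(c_1m)\rceil$ rounds suffice except with probability $o(1/n)$. The recorded callers of $w_i$ form a group $A$ with center $w_i$.

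\smallskip\noindent{\bf Stage 3: growth.}
Apply Corollary~\ref{cor:coarse} backward from $A$, with $\tau=2\ln n/(\lambda m)$. Except with probability $n^{-2}$, in $C\log x+\tau$ rounds we find a set $S'$ of at least $x/(2\Lambda^4m)$ nodes of $B(w_i,\Lambda x)\subseteq B(u,\Lambda^22^t)$. Every node of $S'$ reaches $v$ during the three intervals.

\smallskip
By Lemma~\ref{lem:last}, either $S$ meets $S'$, or the reserved round connects them except with probability $\exp(-n^\delta)$. So $v$ is missed with probability $o(1/n)$, uniformly in $v$. We take a union bound over the at most $\Lambda n$ choices of $v$. The total number of rounds is at most
\[
(1+C\delta)\log n+\Big(1+\frac\eps2+\frac Cm\Big)\ln n+O(1),
\]
which is at most $(1+\eps)(\log n+\ln n)$ for our $K$ and large $n$.
\end{proof}

\section{General Densities: Gossip Along Orderings}\label{sec:doubling}
Let $(V,d)$ now be a finite metric space of doubling dimension $D$, meaning that every ball can be covered by $2^D$ balls of half the radius. We make no assumption on density. Let $n(u,v)$ be the number of nodes within distance $d(u,v)$ of $u$ or of $v$. In this section, constants depend only on $D$.

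We use the following result of Filtser and Le~\cite{FL}. For every sufficiently small $\rho>0$ there are $\rho^{-O(D)}$ linear orderings of $V$ with this property: for each pair $u,v$, there is an ordering in which every node between $u$ and $v$ is within distance $\rho\,d(u,v)$ of $u$ or of $v$. Fix such orderings for a constant $\rho<1$. In each round, every node acts as follows.
\begin{itemize}
\item It picks an ordering and a direction uniformly at random, and an integer $i\ge1$ with probability proportional to $1/(i\log^2(2i))$.
\item It calls the node $i$ positions away in that ordering and direction, and is idle if there is no such node.
\end{itemize}
The call matrix is symmetric, so the load is at most $1$.

\begin{theorem}\label{thm:doubling}
Under this policy, for all $u\ne v$ and $\eta\in(0,1/2]$, we have $T(u,v)\le C\log(n(u,v)/\eta)$ with probability at least $1-\eta$.
\end{theorem}
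\begin{proof}
Fix one ordering. Two distinct nodes at most $y$ positions apart have call probability at least $c/(y\log^2(2y))$. For $\lambda\in(0,1/2]$, let $\Phi(x)$ be the maximum of $\E[e^{\lambda T(u,v)}]$ over pairs at most $x$ positions apart.

Let $2\le x\le y$ with $x<|V|$, and let $u,v$ be at most $y$ positions apart. Every node has at least $x$ nodes within $x$ positions of it, counting itself. Explore forward from $u$ until it has reached half of its such nodes, and likewise backward from $v$. As in Lemma~\ref{lem:half}, each stopping time $M$ satisfies $\E[e^{\lambda M}]\le2\Phi(x)$. The two resulting sets have at least $x/2$ nodes each, and their nodes are at most $3y$ positions apart. Lemma~\ref{lem:meet} with $m=1$ gives
\[
\Phi(y)\le8e^\lambda\Phi(x)^2\qquad\text{provided that}\qquad\frac{c\,(x/2)^2}{3y\log^2(6y)}\ge1.
\]
For $x\ge|V|$ the same inequality is trivial, since $\Phi(y)=\Phi(x)\ge1$.

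We now iterate as in Lemma~\ref{lem:coarse}, with $h(k)=2\log k+C$ and a constant $k_0$ such that $h(k_0)+2\le k_0/2$. Nodes at most $2^{k_0}$ positions apart call each other directly with constant probability. So by~\eqref{eq:geom}, $\Phi(2^{k_0})\le2e^\lambda$ for a sufficiently small constant $\lambda$. The iteration gives $\Phi(x)\le x^C$ for all $x\ge2$. In some ordering, $u$ and $v$ are at most $n(u,v)$ positions apart, and Markov's inequality completes the proof.
\end{proof}

\section{Conclusion}
We determined the optimal delay of memoryless spatial gossip at uniform density. A simple distance-based policy comes within a factor $1+\eps$ of the doubling bound at an additive cost of $O(\log\frac1\eps)$ rounds, and no memoryless policy of bounded load has a smaller order of additive cost.

Two questions remain. For arbitrary densities we obtained logarithmic delay but not the leading constant. Also, Theorem~\ref{thm:ball} nearly matches the time of uniform gossip for informing a whole neighborhood, but we have not shown that every memoryless policy needs that long.

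\appendix
\section{Metrics of Bounded Growth}\label{app:growth}
Let $(V,d)$ be an infinite metric space with finite balls, and let $b_u(\rho)$ be the number of nodes within distance $\rho$ of $u$. Suppose that $b_u(2\rho)\le\gamma\,b_u(\rho)$ for all $u$ and all $\rho>0$, where $\gamma\ge2$. Define
\[
s(u,v)=\max\{b_u(d(u,v)),\,b_v(d(u,v))\}.
\]
We verify~\eqref{eq:count} and~\eqref{eq:tri} with $\Lambda=\gamma^2$.

Writing $\rho=d(u,v)$, we have $b_v(\rho)\le b_u(2\rho)$, and so $b_u(\rho)\le s(u,v)\le\gamma\,b_u(\rho)$. The first inequality gives $|B(u,x)|\le x$. The lower bound in~\eqref{eq:count} is trivial for $x<\gamma$, since $u\in B(u,x)$. For $x\ge\gamma$, let $\rho>0$ be the least radius with $b_u(\rho)>x/\gamma$. The metric ball of radius $\rho/2$ around $u$ then has more than $x/\gamma^2$ nodes and at most $x/\gamma$ nodes. It is therefore contained in $B(u,x)$, which proves~\eqref{eq:count}.

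For~\eqref{eq:tri}, let $\rho=\max\{d(u,v),d(v,w)\}$. The metric balls of radius $d(u,w)$ around $u$ and around $w$ both lie within distance $3\rho$ of $v$. Hence
\[
s(u,w)\le b_v(4\rho)\le\gamma^2b_v(\rho)\le\gamma^2\max\{s(u,v),s(v,w)\}.
\]

\end{document}
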